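\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{On foldings and bounded ratios of minors\\ for totally positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerator and denominator of a ratio of products of minors each determine a lattice walk. We prove that the ratio is bounded by 1 on totally positive matrices whenever the first walk can be folded onto the second. This condition is a linear program, and it applies to any number of minors of any size. As a consequence, every balanced linear rank inequality, such as those of Ingleton and Kinser, yields inequalities for minors. These cannot all be generated from matrices of bounded size. We also prove converses. They classify the bounded ratios with two distinct minors on one side, and those with three distinct minors in the numerator when its walk is untangled. An $8\times8$ example shows that the last hypothesis is needed.
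\end{abstract}

\section{Introduction}

A real $n\times n$ matrix $A$ is totally positive if all of its minors $\det A(I|I')$ are positive. Let $S$ and $T$ be two products of minors. The ratio $S/T$ is \emph{bounded by $C$} if $S(A)\le C\,T(A)$ for every totally positive $A$, and it is \emph{bounded} if this holds for some $C$. The ratios bounded by 1 are the multiplicative determinantal inequalities. The classical examples are those of Hadamard, Fischer and Koteljanskii.

Fallat and Johnson \cite{FJ} asked for a description of the bounded ratios. The case of two minors over two was settled by Fallat, Gekhtman and Johnson \cite{FGJ} for principal minors, and by Skandera \cite{Sk} in general. Such a ratio is bounded exactly when it satisfies a majorization condition (M), and it is then bounded by 1. Boocher and Froehle \cite{BF} factored these ratios into \emph{basic} ratios. They showed that (M) is always necessary but does not suffice for three minors over three, a case which they settled by computer for $n=4$. They also stated the conjectures that every bounded ratio is bounded by 1 and is a product of basic ratios.

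Soskin and Gekhtman \cite{SG} disproved the second conjecture for $n=4$. Gekhtman, Greenberg and Soskin \cite{GGS} proved both conjectures for the Grassmannians of finite cluster type. They also computed all generators for $n=4$ and checked that each is bounded by 1. To our knowledge, the only multiplicative inequalities available for general $n$ have been products of basic ratios and of copies of these computed generators.

In this paper we give a general method for proving such inequalities. Our main result (Theorem~\ref{thm:main}) is that a ratio is bounded by 1 if it admits a \emph{folding}, a certain order-preserving map of a lattice. We have three applications.
\begin{itemize}
\item Inequalities between dimensions of sums of subspaces become inequalities between minors (Theorem~\ref{thm:rank}).
\item The inequalities obtained are not generated by any finite list of bounded ratios and their copies in larger matrices (Theorem~\ref{thm:nofinite}).
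\item Skandera's theorem holds when just one side of the ratio has two distinct minors (Theorem~\ref{thm:M}). For an untangled numerator with three distinct minors and any denominator, being bounded, being bounded by 1 and admitting a folding are equivalent (Theorem~\ref{thm:three}).
\end{itemize}
We do not claim that every bounded ratio is bounded by 1. Minors are partition functions of planar networks, and we prove that the corresponding statement is true when planar networks are replaced by arbitrary ones.

\subsection{Grassmannians}

We use the notation of \cite{BF}. A point of $TPGr(n,2n)$ is represented by a real $2n\times n$ matrix whose maximal minors $[I]$ are positive. Here $I$ is an \emph{index set}, that is, an $n$-element subset of $\{1,\dots,2n\}$. These points correspond to totally positive matrices, with
\begin{equation}\label{eq:dict}
\det A(I|I')=[\,I\cup\{2n+1-i: 1\le i\le n,\ i\notin I'\}\,].
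\end{equation}
Every ratio can therefore be written as
\begin{equation}\label{eq:R}
R=\frac{[\alpha_1]^{a_1}\cdots[\alpha_p]^{a_p}}{[\beta_1]^{b_1}\cdots[\beta_q]^{b_q}},
\qquad \sum_s a_s=\sum_t b_t,
\end{equation}
with positive integer exponents. We keep this notation throughout.

The ratio satisfies \emph{ST0} if each index occurs equally often above and below, counting exponents. It satisfies \emph{condition (M)} if, for every interval $L$, the list of the numbers $|\alpha_s\cap L|$, each repeated $a_s$ times, majorizes the corresponding list for the denominator. A bounded ratio satisfies (M), and (M) implies ST0 \cite{BF}. The \emph{basic ratios} are
\[
\frac{[i,j+1,\Delta]\,[i+1,j,\Delta]}{[i,j,\Delta]\,[i+1,j+1,\Delta]},
\]
where $i,i+1,j,j+1$ are distinct modulo $2n$ and lie outside $\Delta$.

\subsection{Height Models and Totally Positive Matrices}

We describe path families in a network by their heights, since this description makes sense without planarity. For an index set $I$ put $h_I(i)=|I\cap\{1,\dots,i\}|$ for $0\le i\le 2n$.

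\begin{defn}[Height Model]
A \emph{model} $G$ is a finite connected multigraph whose edges are directed and labeled by integers. It contains a path $0\to1\to\cdots\to2n$ with all labels 0, called the \emph{boundary}. It is \emph{planar} if it can be drawn in a disc with this path on the bounding circle.

A \emph{real height function} is a function $h$ on the vertices with $h(0)=0$, $h(2n)=n$ and
\[
c\le h(v)-h(u)\le c+1\qquad\text{for every edge $u\to v$ with label $c$}.
\]
A \emph{height function} is one with integer values. We say that $h$ \emph{has boundary $I$} if $h(i)=h_I(i)$ for $0\le i\le 2n$.
\end{defn}

Reversing an edge and replacing $c$ by $-c-1$ changes nothing. A \emph{weight} is an affine function $w(h)$ of the values of $h$. For a weighted model define
\[
Z(I)=\sum_h e^{w(h)},\qquad g(I)=\max_h w(h),
\]
where $h$ runs over the finitely many height functions with boundary $I$. If there are none, then $Z(I)=0$ and $g(I)=-\infty$.

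To \emph{attach a bridge} at $i$, where $0<i<2n$, rename the vertex $i$ as $i^\circ$. Then add a new vertex $i$ and edges $i-1\to i\to i+1$ and $i\to i^\circ$, all labeled 0, and add $(h(i^\circ)-h(i))\log t$ to the weight. This preserves planarity. It replaces $Z(I)$ by
\[
Z(I)+t\,Z\bigl((I\setminus\{i+1\})\cup\{i\}\bigr)\qquad\text{if } i+1\in I,\ i\notin I,
\]
and leaves the other values unchanged. Adding $t$ times row $i$ to row $i+1$ has the same effect on maximal minors. A \emph{reverse bridge} uses the edge $i^\circ\to i$ and the term $(h(i)-h(i^\circ))\log t$, which exchanges the roles of $i$ and $i+1$.

\begin{prop}\label{prop:G0}
There is a planar model $G_0$ such that the Pl\"ucker coordinates of every point of $TPGr(n,2n)$ are proportional to the numbers $Z(I)$ for some weight on $G_0$.
\end{prop}

\begin{proof}
We use the standard parametrization \cite{MR}. There is a fixed sequence $i_1,\dots,i_{n^2}$ such that every point is obtained from the identity matrix, placed above a zero block, by successively adding a positive multiple of row $i_j$ to row $i_j+1$. Start with the boundary path. Add parallel edges, labeled 1 on the first $n$ steps and $-1$ on the others, so that the only possible boundary is $\{1,\dots,n\}$. Then attach bridges at $i_1,\dots,i_{n^2}$.
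\end{proof}

\section{Operations on Height Models}

Let $P(I)$ be the polytope of real height functions with boundary $I$. If $h\in P(I)$ and $0\le\theta<1$, then $\lfloor h+\theta\rfloor$ is a height function in $P(I)$, and its average over $\theta$ is $h$. Thus $P(I)$ has integer vertices, and $g(I)$ is the maximum of $w$ on $P(I)$.

We first record a familiar exchange argument.

\begin{lem}[Exchange]\label{lem:exchange}
Let $i<j<k<l$ lie outside a set $\Delta$ of size $n-2$. In every weighted model,
\[
g(i,k,\Delta)+g(j,l,\Delta)\ \ge\ \max\bigl(g(i,l,\Delta)+g(j,k,\Delta),\ g(i,j,\Delta)+g(k,l,\Delta)\bigr).
\]
Equality holds if the model is planar.
\end{lem}

\begin{proof}
Let $h,h'$ be height functions. Their difference $\delta=h-h'$ changes by at most 1 along an edge. For $m\in\Z$, let $U$ be a union of components of $\{\delta>m\}$ or of $\{\delta<m\}$ that avoids the vertices $0$ and $2n$. At all neighbors of $U$ we have $\delta=m$. So replacing $(h,h')$ by $(h'+m,h-m)$ on $U$ gives two height functions with the same sum, and hence the same total weight.

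Divide the boundary vertices into $[i,j)$, $[j,k)$, $[k,l)$ and the rest. For the three pairs of index sets in the statement, $\delta$ takes on these parts the values
\[
(1,0,1,0),\qquad(1,0,-1,0),\qquad(1,2,1,0).
\]
Exchanging on $\{\delta<0\}$ turns the second pattern into the first, and exchanging on $\{\delta>1\}$ turns the third into the first. This proves the inequality.

Now let the model be planar, and start from the first pattern. If the vertices $i$ and $k$ lie in different components of $\{\delta>0\}$, exchange on the component of $k$ to obtain the second pattern. Otherwise a path from $i$ to $k$ in $\{\delta>0\}$ separates $j$ from the fourth part. Exchanging on the component of $j$ in $\{\delta<1\}$ then gives the third pattern.
\end{proof}

The next operation is the source of the constant 1 in our inequalities. It replaces a sum by a maximum with no error, but it does not preserve planarity.

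\begin{lem}[Sums as Maxima]\label{lem:key}
For every weighted model $(G,w)$ there is a weighted model $(G',w')$ whose maxima satisfy $g'(I)=\log Z(I)$ for all index sets $I$.
\end{lem}

\begin{proof}
Let $D\subset\R$ be finite. Let $\psi(d)$ be the maximum of $0$, $d$, and the tangent lines to the convex function $\log(1+e^d)$ at the points of $D$. Then $\psi$ is convex and piecewise linear. It equals $\log(1+e^d)$ on $D$, equals $0$ near $-\infty$, and equals $d$ near $+\infty$. Hence
\[
\psi(d)=\sum_j\lambda_j\max(0,d-\theta_j),\qquad \lambda_j>0,\quad\sum_j\lambda_j=1,\quad\sum_j\lambda_j\theta_j=0,
\]
with finitely many terms. It follows that
\begin{equation}\label{eq:lse}
\log(e^{f_0}+e^{f_1})=\sum_j\lambda_j\max(f_0,\ f_1-\theta_j)
\end{equation}
whenever $f_1-f_0\in D$. It also holds whenever $f_0$ or $f_1$ is $-\infty$.

Order the vertices of $G$ so that the boundary comes first and every later vertex is adjacent to an earlier one. Let $U$ be an initial segment containing the boundary. For $z:U\to\Z$ put $F_U(z)=\log\sum_h e^{w(h)}$, summed over the height functions that extend $z$. We claim that there is a weighted model $(G_U,w_U)$, containing $G$ and having the same boundary, such that $F_U(z)$ is the maximum of $w_U$ over the height functions on $G_U$ that extend $z$. The lemma is the case in which $U$ is the boundary.

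If $U$ contains every vertex, take $(G,w)$ itself. Suppose the claim holds for the next segment $U'=U\cup\{v\}$. Choose an edge $u\to v$ with $u\in U$ and label $c$. The affine function $\epsilon(h)=h(v)-h(u)-c$ takes only the values 0 and 1 on height functions. So each $z$ has two possible extensions $z^0,z^1$ to $U'$, and
\[
F_U(z)=\log\bigl(e^{F_{U'}(z^0)}+e^{F_{U'}(z^1)}\bigr).
\]
Both exponents are finite for only finitely many $z$. Let $D$ be the set of their differences. By \eqref{eq:lse}, for every $z$,
\begin{equation}\label{eq:step}
F_U(z)=\sum_j\lambda_j\max_{\epsilon\in\{0,1\}}\bigl(F_{U'}(z^\epsilon)-\theta_j\epsilon\bigr).
\end{equation}
Form $G_U$ by taking one copy of $G_{U'}$ for each $j$ and identifying the copies along $U$. Writing $h_j$ for the restriction of $h$ to the $j$th copy, put
\[
w_U(h)=\sum_j\lambda_j\bigl(w_{U'}(h_j)-\theta_j\epsilon(h_j)\bigr).
\]
Once $z$ is fixed, the copies can be maximized independently. The result is \eqref{eq:step}.
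\end{proof}

\begin{rem}
Equation \eqref{eq:step} is a finite form of a formula of Hazan and Jaakkola \cite{HJ}, which writes the logarithm of a partition function as alternating expectations and maxima. Deriving an inequality from such a formula is in the spirit of Borell's proof of the Pr\'ekopa--Leindler inequality \cite{Bo}.
\end{rem}

\section{Conditions for Bounded Ratios}

\begin{defn}[Support]
A model \emph{supports} the ratio \eqref{eq:R} if
\[
\sum_s a_sP(\alpha_s)\subseteq\sum_t b_tP(\beta_t).
\]
These are Minkowski sums, and a sum is empty if one of its terms is.
\end{defn}

\begin{lem}\label{lem:support}
For a fixed model the following are equivalent:
\begin{enumerate}
\item The model supports $R$.
\item For every weight,
\begin{equation}\label{eq:trop}
\sum_s a_s\,g(\alpha_s)\le\sum_t b_t\,g(\beta_t).
\end{equation}
\item There is a constant $C$ such that $\prod_s Z(\alpha_s)^{a_s}\le C\prod_t Z(\beta_t)^{b_t}$ for every weight.
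\end{enumerate}
\end{lem}

\begin{proof}
The constant term of $w$ cancels in \eqref{eq:trop}, and what remains compares the support functions of the two Minkowski sums. So (1) and (2) are equivalent. If the model has $K\ge1$ height functions, then $g\le\log Z\le g+\log K$. Thus (2) implies (3). For the converse, apply (3) to the weight $\tau w$ and let $\tau\to\infty$.
\end{proof}

\begin{rem}\label{rem:finite}
To show that all models, or all planar models, support $R$, it suffices to prove \eqref{eq:trop} when $w$ has integer coefficients and every $g(I)$ is finite. The first reduction follows by scaling and continuity. For the second, we may assume that the model has some height function. After enough bridges and reverse bridges with parameter $t$ are attached, every index set is a boundary. The new maxima tend to the old ones as $\log t\to-\infty$ through the integers.
\end{rem}

\begin{prop}\label{prop:planar}
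A ratio is bounded if and only if every planar model supports it.
\end{prop}

\begin{proof}
If $G_0$ supports $R$, then $R$ is bounded by Proposition~\ref{prop:G0} and Lemma~\ref{lem:support}.

For the converse we use the following theorem of Speyer and Williams \cite{SW} and Arkani-Hamed, Lam and Spradlin \cite{ALS}. Suppose a rational-valued function $g$ on index sets satisfies all the relations of Lemma~\ref{lem:exchange} with equality. Then there is a $2n\times n$ matrix of real Puiseux series in $1/t$ whose minors $[I]$ have positive leading coefficient and degree $g(I)$ in $t$.

Apply this to a planar weighted model as in Remark~\ref{rem:finite}, and truncate the series far enough out. For large $t$ we obtain points of $TPGr(n,2n)$ with $\log[I]=g(I)\log t+O(1)$. If $R$ is bounded, \eqref{eq:trop} follows.
\end{proof}

This proposition is a form of the Newton polytope criterion of Soskin and Gekhtman \cite{SG}. See \cite{BK} for a version on arbitrary semialgebraic sets.

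\section{Foldings}

We order vectors coordinatewise, and write $e_s$ for the unit vectors and $\one$ for the all-ones vector. The \emph{walks} of the ratio \eqref{eq:R} are the sequences
\[
x^i=\bigl(h_{\alpha_1}(i),\dots,h_{\alpha_p}(i)\bigr),\qquad
y^i=\bigl(h_{\beta_1}(i),\dots,h_{\beta_q}(i)\bigr),\qquad 0\le i\le 2n.
\]

\begin{defn}[Folding]
A \emph{folding} is a map $\phi:\Z^p\to\R^q$ such that
\begin{enumerate}
\item[(F1)] $x\le x'$ implies $\phi(x)\le\phi(x')$;
\item[(F2)] $\phi(x+\one)=\phi(x)+\one$; and
\item[(F3)] $b\cdot\phi(x)=a\cdot x$.
\end{enumerate}
The ratio $R$ \emph{admits a folding} if some folding satisfies $\phi(x^i)=y^i$ for all $i$.
\end{defn}

For example, when all exponents are 1, sorting the coordinates is a folding. Modulo $\one$ it folds space along the hyperplanes $x_s=x_t$, which explains the name.

The existence of a folding is a finite problem. The walk $x^i$ lies in $H_n$, where
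\[
H_r=\{x\in\Z^p:\ \max_s x_s-\min_s x_s\le r\},
\]
and $H_r$ has finitely many classes modulo $\one$.

\begin{lem}\label{lem:hull}
Let $\phi:H_r\to\R^q$ satisfy (F2) and (F3), and satisfy (F1) whenever $x'-x\in\{0,1\}^p$. Then $\phi$ extends to a folding.
\end{lem}

\begin{proof}
If $x\le x'$ in $H_r$, the points $\min(x+j\one,x')$, $j=0,1,\dots$, join $x$ to $x'$ within $H_r$ by steps in $\{0,1\}^p$. So (F1) holds on $H_r$. The formula $\int_0^1\phi(\lfloor x+\theta\one\rfloor)\,d\theta$ extends $\phi$, with all three properties, to the real vectors with $\max x_s-\min x_s\le r$.

For $x\in\R^p$, let $\tau(x)$ be the least solution $\tau$ of
\[
\sum_s a_s(\tau-x_s)_+=\sum_s a_s(x_s-r-\tau)_+,
\]
where $z_+=\max(z,0)$. The left side minus the right side is nondecreasing in $\tau$ and nonincreasing in $x$, so $\tau(x)$ is order-preserving. Let $\rho(x)$ be obtained by moving each coordinate of $x$ to the nearest point of $[\tau(x),\tau(x)+r]$. Then $\rho$ is order-preserving, commutes with adding $\one$, preserves $a\cdot x$, and fixes $H_r$. Hence $\phi\circ\rho$ is the required extension.
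\end{proof}

We can now prove the main result.

\begin{thm}[Main Theorem]\label{thm:main}
For any ratio $R$ of the form \eqref{eq:R}, the following are equivalent:
\begin{enumerate}
\item $R$ admits a folding.
\item Every model, planar or not, supports $R$.
\item $\prod_sZ(\alpha_s)^{a_s}\le\prod_tZ(\beta_t)^{b_t}$ in every weighted model.
\end{enumerate}
If they hold, then $R$ is bounded by 1 on totally positive matrices.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $h_1,\dots,h_p$ be height functions with boundaries $\alpha_1,\dots,\alpha_p$. Put $X(v)=(h_1(v),\dots,h_p(v))$ and $Y(v)=\phi(X(v))$. For an edge $u\to v$ with label $c$ we have
\[
X(u)+c\one\le X(v)\le X(u)+(c+1)\one .
\]
By (F1) and (F2) the same holds for $Y$. Since $Y(i)=y^i$, the $t$th coordinate of $Y$ lies in $P(\beta_t)$. By (F3), $\sum a_sh_s\in\sum b_tP(\beta_t)$. The points $\sum a_sh_s$ include all vertices of $\sum a_sP(\alpha_s)$, so the model supports $R$.

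$(2)\Rightarrow(1)$. We build a model from the lattice itself. Give the boundary vertex $i$ the position $X(i)=x^i$. For each class of $H_n$ modulo $\one$ that the walk misses, add a vertex $v$ whose position $X(v)$ represents that class. Include an edge $u\to v$ with label $c$ whenever $X(v)-X(u)-c\one\in\{0,1\}^p$.

The $s$th coordinate of $X$ lies in $P(\alpha_s)$. By (2) there is a function $Y$ whose $t$th coordinate lies in $P(\beta_t)$ and which satisfies $b\cdot Y=a\cdot X$. Put $\phi(X(v)+m\one)=Y(v)+m\one$ for $m\in\Z$. This is well defined: if $X(v)-X(u)=m\one$, the edges labeled $m$ and $m-1$ force $Y(v)-Y(u)=m\one$. The edge conditions give the hypothesis of Lemma~\ref{lem:hull}, and $\phi(x^i)=y^i$.

$(2)\Rightarrow(3)$. Apply \eqref{eq:trop} to the model $(G',w')$ of Lemma~\ref{lem:key}.

$(3)\Rightarrow(2)$ is part of Lemma~\ref{lem:support}. The last assertion follows from (3) and Proposition~\ref{prop:G0}.
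\end{proof}

\begin{cor}\label{cor:basic}
A ratio that is a product of positive powers of basic ratios admits a folding.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:exchange}, basic ratios satisfy \eqref{eq:trop} in every model. When $g$ is finite these inequalities can be added and common terms cancelled. Now use Remark~\ref{rem:finite}.
\end{proof}

\begin{rem}
The step $(1)\Rightarrow(2)$ applies one map, vertex by vertex, to several solutions of a minimum cut problem. This idea is known from multimorphisms in constraint satisfaction \cite{ZCJ} and from contraction maps for holographic entropy \cite{Bao}. By itself it shows only that $R$ is bounded. Lemma~\ref{lem:key} is what makes the bound 1.
\end{rem}

\section{Linear Rank Inequalities and Generators}

The \emph{diagram} of an index set $I=\{i_1<\dots<i_n\}$ is the set of boxes
\[
\lambda(I)=\{(j,m):\ 1\le j\le n,\ j<m\le i_j\}.
\]
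This is the usual Young diagram with its rows shifted. Taking the entrywise maximum of index sets corresponds to taking the union of diagrams. If a subspace $V_\square$ of a finite-dimensional real vector space is given for each possible box, we write $V_I=\sum_{\square\in\lambda(I)}V_\square$.

\begin{thm}\label{thm:rank}
Suppose $R$ satisfies ST0, and
\begin{equation}\label{eq:rank}
\sum_s a_s\dim V_{\alpha_s}\ \ge\ \sum_t b_t\dim V_{\beta_t}
\end{equation}
for every choice of subspaces $V_\square$. Then $R$ admits a folding, and so is bounded by 1.
\end{thm}

\begin{proof}
Take a weighted model as in Remark~\ref{rem:finite}. We will construct subspaces such that
\begin{equation}\label{eq:rep}
\dim V_I=C+M|\lambda(I)|-g(I)\qquad\text{for all }I,
\end{equation}
with constants $C$ and $M$. By ST0 the terms $C+M|\lambda(I)|$ cancel in \eqref{eq:rank}, which then becomes \eqref{eq:trop}. So Theorem~\ref{thm:main} applies.

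The height functions are closed under pointwise maximum and minimum, so they form a finite distributive lattice. Reverse its order, and use Birkhoff's theorem to identify it with the lattice of order ideals $U$ of a poset $E$. A box $(j,m)$ belongs to the diagram of the boundary of $h$ exactly when $h(m-1)<j$. Hence the map sending $U$ to this diagram $\lambda(U)$ preserves unions and intersections. Let $U_\square$ be the least ideal whose diagram contains $\square$, and let $U_I=\bigcup_{\square\in\lambda(I)}U_\square$. Then $\lambda(U)\supseteq\lambda(I)$ if and only if $U\supseteq U_I$.

Put $\nu(U)=M|\lambda(U)|-w(U)$. For a large integer $M$,
\[
\min_{U\supseteq U_I}\nu(U)=M|\lambda(I)|-g(I)\qquad\text{for all }I.
\]
Since $\nu(U\cup U')+\nu(U\cap U')=\nu(U)+\nu(U')$, there are integers $\omega(e)$ with $\nu(U)=\nu(\emptyset)+\sum_{e\in U}\omega(e)$. Write $\omega=\omega^+-\omega^-$ for the positive and negative parts, extended additively to subsets.

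Take a vector space with $\omega^+(e)$ basis vectors for each $e\in E$. Let $W(U)$ be the span of those belonging to elements of $U$. For each $e$ choose $\omega^-(e)$ generic vectors in $W(\{e':e'\le e\})$, and let $K$ be the span of all the chosen vectors.

By K\"onig's theorem, a matrix with generic nonzero entries has rank equal to the minimum, over sets $X$ of rows, of the number of rows outside $X$ plus the number of columns in which some row of $X$ is nonzero. Apply this to the chosen vectors modulo $W(U_I)$. A set $X$ can be enlarged, without meeting new columns, to the set of all rows belonging to an ideal $U\supseteq U_I$. Therefore
\[
\dim\bigl(K+W(U_I)\bigr)=\min_{U\supseteq U_I}\bigl(\omega^+(U)+\omega^-(E\setminus U)\bigr)
=\omega^-(E)-\nu(\emptyset)+\min_{U\supseteq U_I}\nu(U).
\]
Thus the subspaces $V_\square=(K+W(U_\square))/K$ satisfy \eqref{eq:rep}.
\end{proof}

A \emph{linear rank inequality} is an inequality $\sum_Sc_S\dim\sum_{j\in S}V_j\ge0$, with integer coefficients indexed by the subsets $S\subseteq\{1,\dots,r\}$, that holds for all subspaces $V_1,\dots,V_r$. It is \emph{balanced} if $\sum_{S\ni j}c_S=0$ for each $j$. We choose $c_\emptyset$ so that $\sum_Sc_S=0$.

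\begin{cor}\label{cor:rank}
Let the index sets $I_1,\dots,I_r$ be obtained from an index set $I$, listed in increasing order, by raising its entries in pairwise disjoint sets of positions while keeping the list increasing. Let $I_S$ be the entrywise maximum of $I$ and the $I_j$ with $j\in S$. Then every balanced linear rank inequality gives
\[
\prod_S[I_S]^{c_S}\le1\qquad\text{on }TPGr(n,2n).
\]
\end{cor}

\begin{proof}
The entry of $I_S$ in a given position depends at most on whether one particular $j$ lies in $S$. So balance gives ST0. To obtain \eqref{eq:rank}, apply the rank inequality to the subspaces $V_{I_j}/V_I$.
\end{proof}

For example, Ingleton's inequality \cite{In} gives
\begin{equation}\label{eq:ingleton}
\frac{[I_{13}]\,[I_{14}]\,[I_{23}]\,[I_{24}]\,[I_{34}]}{[I_3]\,[I_4]\,[I_{12}]\,[I_{134}]\,[I_{234}]}\le1
\end{equation}
for matrices of every size. Kinser's inequalities \cite{Ki} give a further family for each $r\ge5$.

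We now show that \eqref{eq:ingleton} already goes beyond what can be deduced from matrices of any fixed size. Call an index \emph{active} in a ratio if it lies in some but not all of its index sets. Basic ratios have four active indices. Copying a ratio into a larger Grassmannian, by inserting indices that lie in all of its sets or in none, does not change the number of active indices.

Let $n=4\ell$, and cut $\{1,\dots,8\ell\}$ into four consecutive blocks of length $2\ell$. Let $I_S$ consist of the second half of block $j$ for $j\in S$ and the first half of block $j$ for $j\notin S$. Denote the resulting ratio \eqref{eq:ingleton} by $R_\ell$.

\begin{thm}\label{thm:nofinite}
Fix $m$. For all large $\ell$ the ratio $R_\ell$, which is bounded by 1, is not a product of positive real powers of bounded ratios that each have at most $m$ active indices.
\end{thm}

\begin{proof}
For any index set $I$, let $d(I)\in\Z^4$ have coordinates $d_j=j\ell-h_I((2j-1)\ell)$. Then $d(I_S)=\ell\one_S$, where $\one_S$ is the indicator vector of $S$. Associate to a ratio $R$ the signed measure $\mu_R$ on $\Z^4/\Z\one$ given by
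\[
\mu_R(f)=\sum_s a_sf(d(\alpha_s))-\sum_t b_tf(d(\beta_t)).
\]
We will find an $f$ on which $\mu_{R_\ell}$ is negative, while $\mu_R$ is nonnegative for all the permitted factors $R$.

\emph{Step 1: necessary conditions.} Let $c\in\Z^4$, $\kappa\in\{1,2\}$, and $J\subseteq\{1,2,3,4\}$ with $|J|\ge2$. Let $T_{\kappa,J,c}(d)$ be the sum of the $\kappa$ largest of the numbers $d_j-c_j$, $j\in J$, minus $\kappa d_1$. Then
\[
T_{\kappa,J,c}(d)+\kappa d_1=\min\Bigl\{\kappa\tau+\sum_{j\in J}(\eta_j-\tau):\ \eta_j\ge\tau,\ \eta_j\ge d_j-c_j\Bigr\}.
\]
Introduce vertices with heights $-\tau$ and $-\eta_j$, and impose each inequality by a path of edges. If the paths are long, the opposite bounds that they also impose do not affect the minimum. This is a subdivided star attached to the boundary, so $-T_{\kappa,J,c}$ is the function $g$ of a planar model.

Let $\mathcal K$ be the cone of finitely supported signed measures that vanish on affine functions and are nonnegative on every $T_{\kappa,J,c}$. It is invariant under translation. If $R$ is bounded, then $\mu_R\in\mathcal K$ by ST0 and Proposition~\ref{prop:planar}.

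\emph{Step 2: a strictly positive functional.} On a finite set of integer points, $(d_i-d_j)^2$ is an affine function plus a positive combination of all the functions $(d_i-d_j-k)_+$ with $k$ in a large range of integers. So every $\mu\in\mathcal K$ has $\mu((d_i-d_j)^2)\ge0$. Put $Q=\sum_{i<j}(d_i-d_j)^2$. We claim that $\mu(Q)=0$ implies $\mu=0$.

If $\mu(Q)=0$, then $\mu$ vanishes on every $T_{1,J,c}$ with $|J|=2$. For $|J|\ge3$ we have
\[
T_{2,J,c}+(|J|-2)\,T_{1,J,c}=\sum_{j\in J}T_{1,J\setminus\{j\},c},
\]
so by induction $\mu$ vanishes on every $T_{1,J,c}$. For $z\in\Z^4$, the sum $\sum_S(-1)^{|S|}\max_j(z+\one_S)_j$ is $-1$ if $z\in\Z\one$ and is 0 otherwise. Thus the functions $T_{1,J,c}$ span the indicator function of every point, and $\mu=0$.

By compactness and translation invariance, there is a constant $C_m$ such that
\begin{equation}\label{eq:compact}
\|\mu\|_1\le C_m\,\mu(Q)
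\end{equation}
for every $\mu\in\mathcal K$ supported on the image of a cube of side $m$. This applies to $\mu_R$ if $R$ is bounded and has at most $m$ active indices.

\emph{Step 3: a separating function.} Consider
\[
\vartheta(z)=\max_jz_j-\min_jz_j+\bigl(\min(z_1,z_2)-\max(z_3,z_4)\bigr)_+ .
\]
Its value at $\one_S$ is 0 if $S$ is empty or full, 2 if $S=\{1,2\}$, and 1 otherwise. This set function is submodular, and $\vartheta(z)=\int\vartheta(\one_{\{j:z_j>\tau\}})\,d\tau$. Hence $\vartheta$ is submodular on $\R^4$. Its values at the five sets in the numerator of \eqref{eq:ingleton} sum to 5, and those in the denominator sum to 6.

Convolve $\vartheta$ with a smooth probability density of small support and add $\varepsilon Q$, with $\varepsilon>0$ small. The resulting function $f$ still has the larger sum on the denominator. It is invariant under $\R\one$, has $\partial_i\partial_jf\le-2\varepsilon$ for $i\ne j$, and has bounded third derivatives. Put $f_\ell(d)=\ell^2f(d/\ell)$. Then $\mu_{R_\ell}(f_\ell)<0$.

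The Hessian of $f$ has zero row sums. So on any cube of side $m$, Taylor's theorem gives
\[
f_\ell=\text{(an affine function)}+\sum_{i<j}\gamma_{ij}(d_i-d_j)^2+O(m^3/\ell),\qquad\gamma_{ij}\ge\varepsilon,
\]
uniformly in the cube. By \eqref{eq:compact}, every permitted factor $R$ satisfies
\[
\mu_R(f_\ell)\ge\bigl(\varepsilon-O(C_mm^3/\ell)\bigr)\mu_R(Q)\ge0
\]
once $\ell$ is large. So $R_\ell$ is not a product of such factors.
\end{proof}

\begin{rem}
Up to an additive constant, the set function in Step 3 is the one used by \v Zivn\'y, Cohen and Jeavons \cite{ZCJ} to show that some submodular functions are not expressible by minimum cuts. The ratio $R_1$ lies within the range of the computations in \cite{SG,GGS}.
\end{rem}

\section{A Classification of Ratios with Few Distinct Minors}

By Proposition~\ref{prop:planar} and Theorem~\ref{thm:main}, being bounded and admitting a folding differ only in whether the models are required to be planar. In this section we find classes of ratios for which they agree.

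Condition (M) is equivalent to the inequalities
\begin{equation}\label{eq:convex}
\sum_t b_t\,\psi(y^j_t-y^i_t)\le\sum_s a_s\,\psi(x^j_s-x^i_s)
\end{equation}
for all $i,j$ and all convex $\psi$. Call the points $x^i+m\one$, $m\in\Z$, \emph{marked}. Taking $\psi(z)=(m-z)_+$ shows that $x^j\ge x^i+m\one$ implies $y^j\ge y^i+m\one$. Hence, under (M), the rule
\begin{equation}\label{eq:marked}
\phi(x^i+m\one)=y^i+m\one
\end{equation}
is well defined and satisfies (F1) and (F2) on the marked points. Linear $\psi$ gives (F3). The question is whether this map extends.

\begin{thm}\label{thm:M}
Suppose that $p=2$, or $q=2$, or the set of marked points is $H_r$ for some $r$. The following are equivalent:
\begin{enumerate}
\item $R$ satisfies condition (M).
\item $R$ admits a folding.
\item $R$ is bounded by 1.
\item $R$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
Only $(1)\Rightarrow(2)$ remains to be shown. Under the third hypothesis it is Lemma~\ref{lem:hull}.

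Let $p=2$. The difference $x^i_1-x^i_2$ changes by at most 1 at each step, so the marked points form a strip $m_-\le x_1-x_2\le m_+$. For $x_1-x_2=m_+$ and $j\ge0$ put
\[
\phi(x+je_1)=\phi(x)+\frac{ja_1}{a_1+a_2}\one .
\]
Do the same with $e_2$ and $a_2$ on the other side of the strip. The extended map satisfies (F2) and (F3), and it does not decrease under a step $e_1$ or $e_2$.

Let $q=2$. For $z\in\Z^p$ define
\[
D(z)=\min_{m\in\R}\Bigl(\frac1{b_1}\sum_sa_s(z_s-m)_++\frac1{b_2}\sum_sa_s(m-z_s)_+\Bigr).
\]
This function is subadditive and invariant under adding $\one$. Put $\delta_i=y^i_1-y^i_2$. Applying \eqref{eq:convex} to $(z-m)_+$ and to $(m-z)_+$ gives $\delta_j-\delta_i\le D(x^j-x^i)$. Therefore
\[
\delta(x)=\min_i\bigl(\delta_i+D(x-x^i)\bigr)
\]
satisfies $\delta(x^i)=\delta_i$. For $z\ge0$, subadditivity and the choice $m=0$ give
\[
-\frac{a\cdot z}{b_2}\le-D(-z)\le\delta(x+z)-\delta(x)\le D(z)\le\frac{a\cdot z}{b_1}.
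\]
It follows that
\[
\phi(x)=\frac1{b_1+b_2}\bigl(a\cdot x+b_2\delta(x),\ a\cdot x-b_1\delta(x)\bigr)
\]
is a folding with $\phi(x^i)=y^i$.
\end{proof}

\begin{rem}
When $p=q=2$ and all exponents are 1, the equivalence of (1), (3) and (4) is Skandera's theorem \cite{Sk}. In Theorem~\ref{thm:M} the exponents and the other side of the ratio are arbitrary.
\end{rem}

We turn to $p=3$, where (M) is no longer sufficient. The classes of $\Z^3$ modulo $\one$ are the vertices of the triangular lattice in the plane, two classes being adjacent if they differ by some $\pm e_s$. At each step the walk $x^i$ either pauses or follows an edge. It is closed, and it traces a connected plane graph $\Gamma$.

\begin{defn}[Untangled]
The numerator is \emph{untangled} if, for each face of $\Gamma$ including the outer one, the vertices met in going once around the face form a cyclic subsequence of the walk or of its reverse.
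\end{defn}

A simple polygon is untangled. So the numerator is untangled whenever no nonempty proper interval meets $\alpha_1,\alpha_2,\alpha_3$ in equally many elements. The same holds for three principal minors if no nonempty interval of $\{1,\dots,n\}$ meets their row sets in equally many elements. In that case, by \eqref{eq:dict}, the walk follows a simple path and then retraces it.

\begin{thm}\label{thm:three}
Let $R$ have an untangled numerator $[\alpha_1]^{a_1}[\alpha_2]^{a_2}[\alpha_3]^{a_3}$ and any denominator. The following are equivalent:
\begin{enumerate}
\item $R$ admits a folding.
\item $R$ is bounded by 1.
\item $R$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
We must show $(3)\Rightarrow(1)$. Since (M) holds, \eqref{eq:marked} defines $\phi$ on the marked points. The classes of $H_n$ form a hexagon in the triangular lattice, and we extend $\phi$ to it one face of $\Gamma$ at a time.

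Fix a face. By hypothesis its corners can be matched, in cyclic order, with boundary vertices $i$ so that each corner lies at the class of its $x^i$. Form a model from the boundary path and from the vertices and edges of the hexagon that lie inside the face, attaching an edge that ends at a corner to the matching boundary vertex. This model is connected. It is planar because the face is a disc on the sphere and the cyclic orders agree.

Give the vertices positions $X(v)\in\Z^3$ representing their classes, with $X(i)=x^i$. Label each lattice edge $u\to v$ by the integer $c$ with $X(v)-X(u)-c\one\in\{0,1\}^3$. The coordinates of $X$ then lie in $P(\alpha_1),P(\alpha_2),P(\alpha_3)$. By Proposition~\ref{prop:planar} there is a function $Y$ with coordinates in the $P(\beta_t)$ and with $b\cdot Y=a\cdot X$. Put $\phi(X(v)+m\one)=Y(v)+m\one$ inside the face. At the corners this formula agrees with \eqref{eq:marked}.

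Every edge of the hexagon belongs to $\Gamma$ or lies inside one face. So the resulting map on $H_n$ satisfies the hypothesis of Lemma~\ref{lem:hull}.
\end{proof}

\section{Computational Consequences and Examples}

By Lemma~\ref{lem:hull}, finding a folding is a linear feasibility problem in $q((n+1)^p-n^p)$ unknowns. For fixed $p$ it can be solved in polynomial time. In particular, boundedness of the ratios in Theorem~\ref{thm:three} can be decided in polynomial time. A direct search for a factorization, by comparison, involves exponentially many basic ratios.

Small cases can be done by hand. The ratio
\[
\frac{[1,2,3,8]\,[2,3,4,5]\,[4,6,7,8]}{[1,4,6,8]\,[2,3,4,8]\,[2,3,5,7]}
\]
appears in \cite{BF} as an unbounded ratio satisfying (M). Its numerator traces a simple octagon. A folding would have $\phi(1,0,0)=(1,0,0)$ and $\phi(0,1,0)=(0,0,1)$. This forces $\phi(1,1,0)=(1,0,1)$, and so $\phi(2,2,1)=(2,1,2)$. But $\phi(2,2,0)=(1,2,1)$, contrary to (F1). So Theorem~\ref{thm:three} recovers its unboundedness.

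The computation in \cite{BF} showed that for $n=4$ every bounded ratio of three minors over three is a product of basic ratios. Our last result shows that this fails for $n=8$, and that Theorem~\ref{thm:three} needs its hypothesis.

\begin{prop}\label{prop:example}
The ratio
\[
\frac{[2,3,4,5,10,11,12,13]\,[1,7,8,9,12,13,14,15]\,[1,4,5,6,7,9,15,16]}
{[1,4,5,7,9,12,13,15]\,[1,3,6,8,10,12,13,15]\,[2,4,5,7,9,11,14,16]}
\]
is bounded but admits no folding. Hence it is not a product of positive powers of basic ratios.
\end{prop}

\begin{proof}
For even $i$ we have $y^i=(i/2)\one$. For odd $i$ we have $y^i=m\one\pm e_s$ for some $m$ and $s$, and we call $s$ the \emph{color} of $i$. We name a class modulo $\one$ by its representative with least coordinate 0.
\[
\begin{array}{c|cccccccc}
i&1&3&5&7&9&11&13&15\\\hline
x^i&011&100&302&203&002&202&200&110\\
\text{color}&3&2&2&2&2&3&3&3
\end{array}
\]

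A folding would send $(0,1,1)$ to $(1,1,0)$ and $(0,0,2)$ to $(1,0,1)$, which forces $\phi(0,0,1)=(1,0,0)$. It would send $(1,0,0)$ to $(0,1,0)$ and $(1,-1,1)$ to $(0,0,1)$, which forces $\phi(1,0,1)=(0,1,1)$. This contradicts (F1). In view of Corollary~\ref{cor:basic}, it remains to prove boundedness.

\emph{Reduction to a coloring problem.} Take a planar model and a triple $X$ of height functions with boundaries $\alpha_1,\alpha_2,\alpha_3$. Contract every edge along which $X$ is constant modulo $\one$. Then delete the vertices where the coordinate sum of $X$ is divisible by 3. Call the resulting graph $G^*$. The map $X$ sends it, edges to edges, into the honeycomb formed by the classes with sum not divisible by 3. The odd boundary vertices give distinct vertices of $G^*$.

Call a partial coloring by $\{1,2,3\}$ \emph{good} if adjacent vertices never share a color and each uncolored vertex sees at most one color among its neighbors. It suffices to find a good coloring of $G^*$ that gives each odd boundary vertex its color. Indeed, put $\pi=e_s$ at a vertex of color $s$. At an uncolored vertex put $\pi=(\one-e_s)/2$, where $s$ is the color that it sees, or any color if it sees none. Then $\pi+\pi'\le\one$ along each edge. Define $Y$ to be $m\one$, $m\one+\pi$ or $m\one-\pi$ according as the sum of $X$ is $3m$, $3m+1$ or $3m-1$. Its coordinates satisfy the edge conditions, have boundaries $\beta_1,\beta_2,\beta_3$, and have the same sum as those of $X$. So the model supports the ratio, and Proposition~\ref{prop:planar} applies.

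\emph{Colorings of the honeycomb.} We need the following neighborhoods:
\[
\begin{gathered}
001\sim011,002,101;\qquad 101\sim100,202,001;\qquad 301\sim200,302,401;\\
100\sim200,110,101;\qquad 202\sim302,203,101.
\end{gathered}
\]
The remaining neighbors of $011,200,110$ are $022,010,310,220$. The remaining neighbors of $002,302,203$ are $013,103,403,304$.

The \emph{base coloring} gives color 2 to $302$ and $203$, color 3 to $200$ and $110$, and color 1 to $301$. Extend it in four ways:
\[
\begin{array}{c|cccccc}
&011&002&100&202&001&101\\\hline
C_1&\text{none}&2&2&3&3&1\\
C_9&3&\text{none}&2&3&2&1\\
C_3&3&2&1&3&1&2\\
C_{11}&3&2&2&1&1&3
\end{array}
\]
The lists of neighbors show that each $C_i$ is good. It gives $x^j$ the color of $j$ for every odd $j\ne i$.

\emph{Colorings of $G^*$.} Suppose first that some vertex of $G^*$ is adjacent to both boundary vertices 3 and 11. It lies over $101$. By planarity, these three vertices separate 1 from 9. The colorings $C_1$ and $C_9$ agree on their images. So we may pull back $C_1$ on the component of their complement that contains 9, and $C_9$ everywhere else. The result is good and has the required boundary colors.

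If some vertex is adjacent to both 1 and 9, it lies over $001$, and these three vertices separate 3 from 11. We use $C_3$ and $C_{11}$ in the same way.

Otherwise, pull back the base coloring and give the four boundary vertices $1,3,9,11$ their colors. By the lists of neighbors, an uncolored vertex could see two colors only by being adjacent to both 3 and 11, or to both 1 and 9. So this coloring is good as well.
\end{proof}

Two questions about three minors over three are left open here. We do not know whether every bounded ratio with a tangled numerator is bounded by 1. We also do not know whether every such three-over-three ratio, tangled or not, that admits a folding is a product of positive powers of basic ratios. For five minors over five, Theorem~\ref{thm:nofinite} answers the second question in the negative.

\begin{thebibliography}{99}

\bibitem{ALS} N.~Arkani-Hamed, T.~Lam, M.~Spradlin, Positive configuration space, Comm. Math. Phys. 384 (2021); arXiv:2003.03904.

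\bibitem{BK} L.~Baldi, M.~Kummer, A note on bounded ratios, arXiv:2609.03934.

\bibitem{Bao} N.~Bao, S.~Nezami, H.~Ooguri, B.~Stoica, J.~Sully, M.~Walter, The holographic entropy cone, J. High Energy Phys. 09 (2015) 130.

\bibitem{BF} A.~Boocher, B.~Froehle, On generators of bounded ratios of minors for totally positive matrices, Linear Algebra Appl. 428 (2008) 1664--1684.

\bibitem{Bo} C.~Borell, Diffusion equations and geometric inequalities, Potential Anal. 12 (2000) 49--71.

\bibitem{FGJ} S.~M. Fallat, M.~I. Gekhtman, C.~R. Johnson, Multiplicative principal-minor inequalities for totally nonnegative matrices, Adv. in Appl. Math. 30 (2003) 442--470.

\bibitem{FJ} S.~M. Fallat, C.~R. Johnson, Determinantal inequalities: ancient history and recent advances, Contemp. Math. 259 (2000).

\bibitem{GGS} M.~Gekhtman, Z.~Greenberg, D.~Soskin, Multiplicative inequalities in cluster algebras of finite type, arXiv:2409.06642.

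\bibitem{HJ} T.~Hazan, T.~Jaakkola, On the partition function and random maximum a-posteriori perturbations, in: Proceedings of the 29th International Conference on Machine Learning, 2012.

\bibitem{In} A.~W. Ingleton, Representation of matroids, in: Combinatorial Mathematics and its Applications, Academic Press, 1971, pp. 149--167.

\bibitem{Ki} R.~Kinser, New inequalities for subspace arrangements, J. Combin. Theory Ser. A 118 (2011) 152--161.

\bibitem{MR} B.~R. Marsh, K.~Rietsch, Parametrizations of flag varieties, Represent. Theory 8 (2004) 212--242.

\bibitem{Sk} M.~Skandera, Inequalities in products of minors of totally nonnegative matrices, J. Algebraic Combin. 20 (2004) 195--211.

\bibitem{SG} D.~Soskin, M.~Gekhtman, On bounded ratios of minors of totally positive matrices, arXiv:2204.11962.

\bibitem{SW} D.~Speyer, L.~K. Williams, The positive Dressian equals the positive tropical Grassmannian, Trans. Amer. Math. Soc. Ser. B 8 (2021) 330--353.

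\bibitem{ZCJ} S.~\v Zivn\'y, D.~A. Cohen, P.~G. Jeavons, The expressive power of binary submodular functions, Discrete Appl. Math. 157 (2009) 3347--3358.

\end{thebibliography}

\end{document}
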